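\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\delta}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Operators preserving the stopping time space]{Operators preserving the stopping time space and its reflexive subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator from an arbitrary separable Banach space into the stopping time space $S^1$. We express the best constant with which the identity of $S^1$ factors through $T$ in terms of a family of measures on the Cantor set. This removes the unconditionality hypothesis from a theorem of Apatsidis and makes it exact. We then solve both problems posed in his paper. An operator on $S^1$ that is an isomorphism on an infinite dimensional reflexive subspace preserves a copy of $S^1$. A complemented subspace of $S^1$ not containing $\ell_1$ is isomorphic both to a subspace and to a quotient of $c_0$.
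\end{abstract}

\subjclass[2020]{Primary 46B03; Secondary 47B37, 46B09}
\keywords{Stopping time space, factorization of the identity, complemented subspaces}
\maketitle

\section{Introduction.}

Rosenthal's stopping time space $S^1$ is the completion of the finitely supported real functions on the dyadic tree $2^{<\nn}$ under the norm
\[\|x\|=\sup\Big\{\sum_{s\in A}|x(s)|:\ A\subseteq 2^{<\nn}\text{ is an antichain}\Big\}.\]
It has a $1$-unconditional basis and behaves in many ways like $L^1$. Its basic structure was worked out by H.~Bang and E.~Odell \cite{BO} and by N.~Dew \cite{D}. We shall use the fact, going back to Rosenthal and Schechtman, that $S^1$ contains an isomorphic copy of $\ell_p$ for every $1\le p<\infty$; see \cite[Section 6]{BO} or \cite[Section 7.6]{D}.

An operator \emph{preserves a copy} of a space $Z$ if it is bounded below on a subspace isomorphic to $Z$. The operators on $L^1$ that preserve a copy of $L^1$ were described by P.~Enflo and T.~W.~Starbird \cite{ES} and by N.~J.~Kalton \cite{K}. The corresponding theorem for $S^1$ is due to D.~Apatsidis \cite{A}. Adapting a construction from \cite{AAK}, he attached a measure $\mu_{x^{**}}$ on the Cantor set to each member of $\mathcal B_1(S^1)$, the weak$^*$ sequential closure of $S^1$ in its bidual. His main theorem concerns a subspace $X$ of a space with an unconditional basis. It says that $T:X\to S^1$ preserves a copy of $S^1$ exactly when $\{\mu_{T^{**}x^{**}}:x^{**}\in\mathcal B_1(X)\}$ is not norm separable, and that the copy and its image can then be taken complemented. T.~Kania and R.~Lechner \cite{KL} later proved factorization theorems, and the uniqueness of the maximal ideal of the algebra of operators, for a wider class of stopping time spaces and their duals.

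Two problems were posed in \cite{A}, and to our knowledge both have remained open.

\medskip
\noindent\textit{Problem 1.} If an operator on $S^1$ is bounded below on an infinite dimensional reflexive subspace, must it preserve a copy of $S^1$?

\noindent\textit{Problem 2.} Must a complemented subspace of $S^1$ without copies of $\ell_1$ be $c_0$-saturated?
\medskip

The analogue of Problem 1 for $L^1$ has a negative answer. Convolution by a biased coin is a multiple of the identity on the span of the Rademacher functions, and by \cite{K} it preserves no copy of $L^1$. We shall see that for $S^1$ both answers are positive.

Our results are stated in terms of one number. For a Banach space $X$, let $\mathcal U(X)\subseteq\mathcal B_1(X)$ consist of the weak$^*$ sums of the series $\sum x_n$ in $X$ such that $\|\sum_{n\le N}\pm x_n\|\le1$ for all $N$ and all signs. Write $\mu^{\perp\lambda}$ for the singular part of a measure $\mu$ with respect to a measure $\lambda$. For an operator $T:X\to S^1$ put
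\[\mathcal M_T=\{\mu_{T^{**}x^{**}}:x^{**}\in\mathcal U(X)\},\qquad
\rho(T)=\inf_\lambda\ \sup_{\mu\in\mathcal M_T}\|\mu^{\perp\lambda}\|,\]
where $\lambda$ runs over the finite positive Borel measures on the Cantor set. Our first result is the following.

\begin{thm}\label{t1}
Let $X$ be a separable Banach space and $T:X\to S^1$ an operator. Then
\[\rho(T)=\sup\Big\{\frac1{\|L\|\,\|B\|}:\ LTB=I_{S^1}\Big\}=\sup_{\|B\|\le1}\ \inf_{\|x\|=1}\|TBx\|,\]
where $B:S^1\to X$ and $L:S^1\to S^1$ are operators and $\sup\emptyset=0$. In particular, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal M_T$ is not norm separable.
\item[(ii)] $T$ preserves a copy of $S^1$.
\item[(iii)] $T$ is bounded below on a complemented subspace $Z$ of $X$ such that $Z$ is isomorphic to $S^1$ and $T[Z]$ is complemented in $S^1$.
\end{itemize}
\end{thm}

If $X$ has Pe\l czy\'nski's property (u), then $\mathcal B_1(X)$ consists of the multiples of elements of $\mathcal U(X)$. Every subspace of an order continuous Banach lattice has this property \cite[II, Section 1.c]{LT}, so Theorem \ref{t1} contains the theorem of Apatsidis. Examples at the end of Section \ref{s4} show that separability cannot be dropped, and that in general $\mathcal U(X)$ cannot be replaced by $\mathcal B_1(X)$. We also obtain the best possible constants in Corollary 2 of \cite{A}.

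\begin{cor}\label{c2}
Let $Y$ be a subspace of $S^1$ that contains a copy of $S^1$, and let $\ee>0$. Then $Y$ has a subspace that is $(1+\ee)$-isomorphic to $S^1$ and $(1+\ee)$-complemented in $S^1$.
\end{cor}

Our second result solves Problem 1.

\begin{thm}\label{t3}
Let $T:S^1\to S^1$ be an operator.
\begin{itemize}
\item[(a)] If a subspace $Y$ of $S^1$ neither contains $\ell_1$ nor embeds into $c_0$, then
\[\inf\{\|Ty\|:y\in Y,\ \|y\|=1\}\le\rho(T).\]
For each $1<p<\infty$, the supremum of the left side over the subspaces $Y$ isomorphic to $\ell_p$ equals $\rho(T)$.
\item[(b)] The following are equivalent.
\begin{itemize}
\item[(i)] $T$ preserves no copy of $S^1$.
\item[(ii)] Every weakly null sequence in $S^1$ has a subsequence $(x_n)$ such that $\sum Tx_n$ is weakly unconditionally Cauchy.
\item[(iii)] $T$ is bounded below on no infinite dimensional reflexive subspace.
\item[(iv)] For some, equivalently for every, $1<p<\infty$, $T$ preserves no copy of $\ell_p$.
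\end{itemize}
\end{itemize}
\end{thm}

Thus a lower bound $c>0$ for $T$ on a single infinite dimensional reflexive subspace gives factorizations $LTB=I_{S^1}$ with $\|L\|\|B\|\le c^{-1}+\ee$ for every $\ee>0$. Among the subspaces without $\ell_1$, we can say exactly which may replace the reflexive one in Problem 1.

\begin{cor}\label{c4}
Let $Y$ be a subspace of $S^1$ not containing $\ell_1$. There is an operator on $S^1$ that is bounded below on $Y$ and preserves no copy of $S^1$ if and only if $Y$ embeds into $c_0$.
\end{cor}

Our third result solves Problem 2.

\begin{thm}\label{t5}
Let $X$ be an infinite dimensional complemented subspace of $S^1$ that is not isomorphic to $S^1$.
\begin{itemize}
\item[(a)] Every normalized weakly null sequence in $X$ has a subsequence equivalent to the basis of $c_0$, and every subspace of $X$ not containing $\ell_1$ embeds into $c_0$.
\item[(b)] If $X$ does not contain $\ell_1$, then $X$ is isomorphic to a subspace of $c_0$ and to a quotient of $c_0$. In particular, it is $c_0$-saturated.
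\item[(c)] If $X$ does not contain $\ell_1$ and has an unconditional basis, then $X$ is isomorphic to $c_0$.
\end{itemize}
\end{thm}

We have not been able to decide whether (c) holds without the unconditional basis.

The paper is arranged as follows. Section \ref{s2} deals with the domination of vectors by measures. In Section \ref{s3} we attach a measure to every operator from $c_0$ into $S^1$. Section \ref{s4} contains the proofs of Theorem \ref{t1} and Corollary \ref{c2}. In Section \ref{s5} we restrict an operator on $S^1$ to the branches of the tree. This gives a measurable family of measures, which we use in the way Kalton \cite{K} uses his representation of operators on $L^1$, and which leads to Theorem \ref{t3} and Corollary \ref{c4}. Theorem \ref{t5} is proved in Section \ref{s6}.

\section{Preliminaries.}\label{s2}

\subsection{Notation.}
Scalars are real, subspaces are closed and $\nn=\{0,1,\dots\}$. For standard facts we refer to \cite{LT}. The length, or level, of $s\in2^{<\nn}$ is $|s|$, and $\sigma|k$ is the initial segment of length $k$ of $\sigma\in2^\nn$. Antichains are finite from now on, and may be empty. Let $V_s\subseteq2^\nn$ be the clopen set of all extensions of $s$, and let $V_A=\bigcup_{s\in A}V_s$.

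A \emph{measure} is a finite positive Borel measure on $2^\nn$, and $\|\cdot\|$ is the total variation norm. Every finitely additive map from the clopen sets to $[0,\infty)$ extends uniquely to a measure, and inequalities between measures can be tested on clopen sets. By the Lebesgue decomposition,
\begin{equation}\label{leb}
\|(\nu-K\lambda)^+\|\downarrow\|\nu^{\perp\lambda}\|\quad\text{as }K\to\infty.
\end{equation}

We regard $S^1$ as a lattice of functions on $2^{<\nn}$, with unit vector basis $(e_s)$. Let $R_n$ be the restriction to the nodes of level at least $n$. For a clopen set $O$, let $P_O$ be the restriction to $\{s:V_s\subseteq O\}$. For $\sigma\in2^\nn$, let $J_\sigma:c_0\to S^1$ be the isometry sending the $k$-th unit vector to $e_{\sigma|k}$.

\subsection{Domination by measures.}
For a measure $\mu$ put $\hat\mu(s)=\mu(V_s)$, and for $x\in S^1$ put
\[d(x,\mu)=\|(|x|-\hat\mu)^+\|=\sup_A\Big(\sum_{s\in A}|x(s)|-\mu(V_A)\Big),\]
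where $A$ runs over the antichains. This quantity increases with $|x|$, decreases with $\mu$, and is positively homogeneous and subadditive in the pair $(x,\mu)$. In particular $d(x+y,\mu)\le d(x,\mu)+\|y\|$. The definition also gives
\begin{equation}\label{change}
d(x,\mu)\le d(x,\nu)+\|(\nu-\mu)^+\|,
\end{equation}
and, for disjointly supported vectors $x_k$,
\begin{equation}\label{disj}
\Big\|\sum_kx_k\Big\|\le\|\mu\|+\sum_kd(x_k,\mu).
\end{equation}
The \emph{truncation} $x^\mu=\sgn(x)\min(|x|,\hat\mu)$ satisfies $\|x-x^\mu\|=d(x,\mu)$. Multiplication by $\hat\mu$ is an operator $D_\mu:c_0(2^{<\nn})\to S^1$ of norm at most $\|\mu\|$.

The next lemma is the Snell envelope construction of optimal stopping theory. It is a form of the duality between chains and antichains in \cite{BO}.

\begin{lem}\label{snell}
For every $x\in S^1$ there is a measure $\mu$ with $|x|\le\hat\mu$ and $\|\mu\|=\|x\|$. If $|x|\le\hat m$ for a measure $m$, then $\mu$ can be chosen with $\mu\le m$.
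\end{lem}

\begin{proof}
Let $N(s)=\|P_{V_s}x\|$. Then $N(s)\ge|x(s)|$ and $N(s)\ge N(s^\smallfrown0)+N(s^\smallfrown1)$, and in the second case $N\le\hat m$. In the first case read $\hat m$ as $\infty$. Set $\hat\mu(\varnothing)=\|x\|$. If $N(s)\le\hat\mu(s)\le\hat m(s)$, then
\[N(s^\smallfrown0)+N(s^\smallfrown1)\le\hat\mu(s)\le\hat m(s^\smallfrown0)+\hat m(s^\smallfrown1).\]
So we can write $\hat\mu(s)=\hat\mu(s^\smallfrown0)+\hat\mu(s^\smallfrown1)$ with $N\le\hat\mu\le\hat m$ at both successors. This recursion defines $\mu$.
\end{proof}

Let $x$ be finitely supported and $|x|\le\hat\mu$. With the convention $0/0=0$, comparing coordinates shows that
\begin{equation}\label{rep}
x=\int J_\sigma a_\sigma\,d\mu(\sigma),\qquad\text{where } a_\sigma(k)=\frac{x(\sigma|k)}{\hat\mu(\sigma|k)}.
\end{equation}
The integrand is a simple function, and $\|a_\sigma\|\le1$. Together with Lemma \ref{snell}, this gives the following upper estimate from \cite{A}: a linear map $B$ from the finitely supported functions into a Banach space satisfies
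\begin{equation}\label{upper}
\|B\|\le\sup_\sigma\|BJ_\sigma|_{c_{00}}\|.
\end{equation}

We also need an analogue of the classical criterion for uniform integrability in $L^1$.

\begin{lem}\label{ui}
Let $W\subseteq S^1$ be a bounded set containing no sequence equivalent to the basis of $\ell_1$, and let $\theta>0$. Then there is a measure $m$ with $d(x,m)\le\theta$ for all $x\in W$.
\end{lem}

\begin{proof}
Suppose not. For each measure $m$ choose $x_m\in W$ and an antichain $A_m$ with
\[\sum_{s\in A_m}|x_m(s)|>m(O_m)+\theta,\qquad\text{where }O_m=V_{A_m}.\]
Let $\mu_m$ be given by Lemma \ref{snell} for $x_m$. The measures form a directed set. If $m\ge K\kappa$, then $\kappa(O_m)\le K^{-1}\sup_W\|x\|$, so $\lim_m\kappa(O_m)=0$ for each fixed measure $\kappa$. Pass to a subnet along which $\mu_m$ converges weak$^*$ to a measure $\mu$.

Put $\ee_k=2^{-k-3}\theta$ for $k\in\nn$. We choose terms $(x_k,A_k,O_k,\mu_k)$ of the subnet recursively, so that $\mu(O_k)<\ee_k$ and
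\[\mu_l(O_k)<\ee_k,\quad \mu_k(O_l)<\ee_l\qquad(l<k).\]
Each requirement holds eventually along the subnet, the last one because $O_l$ is clopen and $\mu(O_l)<\ee_l$. Thus $\sum_{l\ne k}\mu_k(O_l)\le\theta/4$ for every $k$.

Let $A_k'$ consist of those $s\in A_k$ for which $V_s$ is contained in no $O_l$ with $l\ne k$. Nodes from different sets $A_k'$ are incomparable. Since $|x_k|\le\hat\mu_k$, we have
\[\sum_{s\in A_k'}|x_k(s)|>\frac{3\theta}4,\qquad\sum_{l\ne k}\sum_{s\in A'_l}|x_k(s)|\le\frac\theta4.\]
Hence $\|\sum c_kx_k\|\ge\frac\theta2\sum|c_k|$ for all finitely supported $(c_k)$, a contradiction.
\end{proof}

\section{Measures associated to operators on $c_0$.}\label{s3}

Throughout this section $U:c_0\to S^1$ is an operator, and $Q_j$ is the projection of $c_0$ onto the coordinates $k\ge j$. The projections $I-R_n$ and $I-Q_j$ have finite rank and the basis of $c_0$ is shrinking. Therefore, for fixed $n$ and fixed $j$ respectively,
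\begin{equation}\label{tails}
\lim_j\|(I-R_n)UQ_j\|=0,\qquad\lim_n\|R_nU(I-Q_j)\|=0.
\end{equation}
For a clopen set $O$ define
\[\nu_U(O)=\lim_n\|R_nP_OU\|,\qquad \dd_n(U)=\|R_nU\|-\nu_U(2^\nn).\]
The limit is decreasing, so $\dd_n(U)\downarrow0$.

\begin{lem}\label{hump}
Let $O$ be clopen, $j,n\in\nn$ and $\ee>0$. There are a finitely supported $a=Q_ja$ with rational coordinates and $\|a\|\le1$, and an integer $n'>n$, such that $z=(R_n-R_{n'})Ua$ satisfies
\[\|Ua-z\|<\ee\quad\text{and}\quad\|P_Oz\|>\nu_U(O)-\ee.\]
\end{lem}

\begin{proof}
Increase $j$ so that $\|(I-R_n)UQ_j\|<\ee/3$. By \eqref{tails},
\[\|P_OUQ_j\|\ge\lim_l\|R_lP_OUQ_j\|=\nu_U(O).\]
So we can choose $a$ of the required form with $\|P_OUa\|>\nu_U(O)-\ee/3$. Now take $n'$ with $\|R_{n'}Ua\|<\ee/3$.
\end{proof}

The inequality in the next proposition is a version, uniform over the unit ball of $c_0$, of an estimate proved in \cite{A} for a single element of $\mathcal B_1(S^1)$.

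\begin{prop}\label{meas}
The set function $\nu_U$ extends to a measure with $\|\nu_U\|\le\|U\|$, and
\begin{equation}\label{dom}
d(R_nUa,\nu_U)\le\dd_n(U)\qquad(n\in\nn,\ \|a\|\le1).
\end{equation}
\end{prop}

\begin{proof}
Let $O,O'$ be disjoint clopen sets. For large $n$ we have $R_nP_{O\cup O'}=R_nP_O+R_nP_{O'}$, so $\nu_U$ is subadditive. For the reverse inequality fix $n$ and $\ee$, and take $a,z$ from Lemma \ref{hump} for $O$. Then take $a',z'$ for $O'$, with $a'$ supported after $a$ and $z'$ on later levels than $z$. Since $\|a+a'\|\le1$,
\[\|R_nP_{O\cup O'}U\|\ge\|P_Oz\|+\|P_{O'}z'\|-2\ee\ge\nu_U(O)+\nu_U(O')-4\ee.\]
Thus $\nu_U$ is additive.

To prove \eqref{dom}, let $a$ be finitely supported with $\|a\|\le1$, let $A$ be an antichain whose nodes have level at least $n$, and put $O=2^\nn\setminus V_A$. Choose $l>n$ beyond the levels of $A$, with $\|R_lUa\|<\ee$. Take $a',z'$ from Lemma \ref{hump} for $O$, with $a'$ supported after $a$ and $z'=R_lz'$. Then $R_nU(a+a')$ is within $2\ee$ of the disjoint sum $(R_n-R_l)Ua+z'$. Hence
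\[\|R_nU\|\ge\sum_{s\in A}|(Ua)(s)|+\nu_U(O)-3\ee.\]
Since $\nu_U(O)=\|\nu_U\|-\nu_U(V_A)$, this gives \eqref{dom}.
\end{proof}

In particular, the vector $z$ of Lemma \ref{hump} satisfies $d(z,\nu_U)\le\dd_n(U)$.

We now recall the measures of \cite{A}. For $x^{**}\in\mathcal B_1(S^1)$, the function $x(s)=x^{**}(e_s^*)$ has finite norm, and $\mu_{x^{**}}$ is determined by $\mu_{x^{**}}(O)=\lim_n\|R_nP_Ox\|$ for clopen $O$.

\begin{prop}\label{link}
We have $\mu_{U^{**}b}\le\nu_U$ for every $b$ in the unit ball of $\ell_\infty$, with equality for some $b$. Consequently, for every operator $T:X\to S^1$,
\begin{equation}\label{rho}
\rho(T)=\min_\lambda\ \sup\{\|\nu_{TU}^{\perp\lambda}\|:\ U:c_0\to X,\ \|U\|\le1\}.
\end{equation}
Moreover, $\rho(T)=0$ if and only if $\mathcal M_T$ is norm separable.
\end{prop}

\begin{proof}
The function $x$ corresponding to $U^{**}b$ is the pointwise limit of $U(I-Q_j)b$. So $\|R_nP_Ox\|\le\|R_nP_OU\|$, which gives the inequality.

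Let $(O_k)$ list every clopen set infinitely often. Apply Lemma \ref{hump} with $O_k$ and $\ee=2^{-k}$ to get vectors $a_k$ with successive supports and vectors $z_k$ on successive intervals of levels. For $b=\sum a_k$, the function $x$ differs from the pointwise sum $\sum z_k$ by an element of $S^1$. Hence $\mu_{U^{**}b}(O)\ge\limsup_k\|P_Oz_k\|\ge\nu_U(O)$.

The set $\mathcal U(X)$ consists of the elements $U^{**}b$, where $U:c_0\to X$ is a contraction and $\|b\|\le1$. This gives \eqref{rho} with an infimum. The infimum is attained, since any countably many measures are absolutely continuous with respect to a single one. For the same reason, a separable set of measures lies in some $L^1(\lambda)$. As each $L^1(\lambda)$ is separable, the last assertion follows.
\end{proof}

\section{Operators from separable spaces.}\label{s4}

The next lemma and proposition refine the construction of a Cantor scheme from mutually singular measures in \cite[Section 4]{A}. There an unconditional basis of the domain controls the norm along branches. Here the operators on $c_0$ do this, and nothing is lost in the constants.

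\begin{lem}\label{sing}
Let $T:X\to S^1$ be an operator and $0<r<\rho(T)$. There are contractions $U_\xi:c_0\to X$ and pairwise singular measures $\tau_\xi\le\nu_{TU_\xi}$, for $\xi<\omega_1$, such that $\|\tau_\xi\|>r$.
\end{lem}

\begin{proof}
Suppose that $\tau_\zeta$ has been chosen for $\zeta<\xi$. Take $\lambda$ with $\tau_\zeta\ll\lambda$ for all $\zeta<\xi$. By \eqref{rho} there is a contraction $U_\xi$ such that $\tau_\xi=\nu_{TU_\xi}^{\perp\lambda}$ has norm greater than $r$.
\end{proof}

\begin{prop}\label{fact}
Let $X$ be separable, let $T:X\to S^1$ be an operator and let $0<\ee<r<\rho(T)$. Then $LTB=I_{S^1}$ for some operators with $\|B\|\le1+\ee$ and $\|L\|\le(r-\ee)^{-1}$.
\end{prop}

\begin{proof}
Take $U_\xi,\tau_\xi$ from Lemma \ref{sing}. Call a pair $(\Gamma,O)$ \emph{large} if $\Gamma\subseteq\omega_1$ is uncountable, $O$ is clopen and $\tau_\xi(O)>r$ for all $\xi\in\Gamma$.

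Every large pair can be \emph{split}: there are large pairs $(\Gamma',O')$ and $(\Gamma'',O'')$ with $\Gamma',\Gamma''\subseteq\Gamma$ and with $O',O''$ disjoint subsets of $O$. To see this, take uncountably many disjoint two-element sets $\{\xi,\zeta\}\subseteq\Gamma$. For each of them, singularity and regularity give a clopen $O'\subseteq O$ with $\tau_\xi(O')>r$ and $\tau_\zeta(O\setminus O')>r$. There are only countably many clopen sets, so one $O'$ serves uncountably many of them.

Enumerate $2^{<\nn}$ in order of nondecreasing length, and write $t<s$ if $t$ comes before $s$. Fix $\ee_s>0$ with $\sum_s\ee_s<\ee/2$. We construct large pairs $(\Gamma_s,O_s)$, vectors $a_s\in c_0$ and $y_s\in X$, antichains $A_s$, and functionals $f_s=\sum_{u\in A_s}\pm e_u^*$ with the following properties.
\begin{enumerate}
\item[(1)] $\Gamma_{s^\smallfrown0},\Gamma_{s^\smallfrown1}\subseteq\Gamma_s$, and $O_{s^\smallfrown0},O_{s^\smallfrown1}$ are disjoint subsets of $O_s$.
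\item[(2)] The $a_s$ have disjoint finite supports, $\|a_s\|\le1$, and $\|y_s-U_\xi a_s\|<\ee_s$ for all $\xi\in\Gamma_s$.
\item[(3)] $V_{A_s}\subseteq O_s$, the nodes of $A_s$ have level at least $|s|$, and $f_s(Ty_s)>r$.
\item[(4)] $\sum_{t<s}\big(|f_s(Ty_t)|+|f_t(Ty_s)|\big)<2\ee_s$.
\end{enumerate}

When we reach $s$, we have a large pair $(\Gamma,O_s)$. For the root it is $(\omega_1,2^\nn)$, and otherwise it comes from splitting the pair of the immediate predecessor. Choose $n\ge|s|$ beyond the levels of all $A_t$ with $t<s$, and such that $\sum_{t<s}\|R_nTy_t\|<\ee_s$.

For $\xi\in\Gamma$ we have $\nu_{TU_\xi}(O_s)>r$. Apply Lemma \ref{hump} to $TU_\xi$, $O_s$ and $n$ with a sufficiently small error. We get a finitely supported rational vector $a$ of norm at most one, supported after all earlier $a_t$, and a functional $f=\sum_{u\in A}\pm e_u^*$. Here $A$ is an antichain on levels at least $n$ with $V_A\subseteq O_s$, and
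\[f(TU_\xi a)>r,\qquad\sum_{t<s}|f_t(TU_\xi a)|<\ee_s.\]
There are countably many possible pairs $(a,f)$, and $X$ is separable. Hence there is an uncountable $\Gamma_s\subseteq\Gamma$ on which the pair has a constant value $(a_s,f_s)$, and for which $\{U_\xi a_s:\xi\in\Gamma_s\}$ has diameter less than $\ee_s$. Let $y_s$ be any member of this set. This completes the construction.

Define $Be_s=y_s$. Given a node $t$, pick $\xi\in\Gamma_t$. By (1) and (2), for scalars $|c_s|\le1$ indexed by the initial segments $s$ of $t$,
\[\Big\|\sum_s c_sy_s\Big\|\le\Big\|U_\xi\sum_s c_sa_s\Big\|+\sum_s\ee_s\le1+\ee.\]
So $\|B\|\le1+\ee$ by \eqref{upper}.

Define $L_0x=(f_s(x))_s$. By (1) and (3), $A_s$ and $A_t$ are incomparable whenever $s$ and $t$ are, and $L_0$ preserves finite support. So $L_0$ is a contraction on $S^1$. By (3) and (4), $L_0TB$ is the sum of a diagonal operator with entries greater than $r$ and an operator of norm less than $\ee$. It is therefore invertible, with inverse of norm at most $(r-\ee)^{-1}$. Put $L=(L_0TB)^{-1}L_0$.
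\end{proof}

\begin{prop}\label{conv}
If $T:X\to S^1$ is an operator and $B:S^1\to X$ is a contraction, then $\inf_{\|x\|=1}\|TBx\|\le\rho(T)$.
\end{prop}

\begin{proof}
Let $\lambda$ attain the minimum in \eqref{rho}, let $\ee>0$ and put $\nu_\sigma=\nu_{TBJ_\sigma}$. Since $2^\nn$ is uncountable, \eqref{leb} gives an integer $K$ such that
\[\|(\nu_\sigma-K\lambda)^+\|<\rho(T)+\ee\]
for infinitely many $\sigma$. Take $N$ distinct such points $\sigma_1,\dots,\sigma_N$. By \eqref{tails} and \eqref{dom}, we can successively choose pairwise incomparable nodes $s_i=\sigma_i|k_i$ and disjointly supported vectors $z_i$ with $\|TBe_{s_i}-z_i\|<\ee$ and $d(z_i,\nu_{\sigma_i})<\ee$. The vector $x=N^{-1}\sum e_{s_i}$ has norm one. By \eqref{change} and \eqref{disj},
\[\|TBx\|\le N^{-1}K\|\lambda\|+\rho(T)+3\ee.\]
Let $N\to\infty$ and then $\ee\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
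Proposition \ref{fact} shows that $\rho(T)$ is at most the first supremum. If $LTB=I_{S^1}$ and $\|B\|=1$, then $\|TBx\|\ge\|x\|/\|L\|$, so the first supremum is at most the second. The second is at most $\rho(T)$ by Proposition \ref{conv}.

By Proposition \ref{link}, (i) says that $\rho(T)>0$. Hence (ii) implies (i), and (i) gives a factorization $LTB=I_{S^1}$. Then $Z=B[S^1]$ satisfies (iii), with projections $BLT$ onto $Z$ and $TBL$ onto $T[Z]$. Clearly (iii) implies (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $\iota:Y\to S^1$ be the inclusion and $\rho=\rho(\iota)$, so that $0<\rho\le1$. It suffices to prove that $\rho=1$. Indeed, Theorem \ref{t1} then gives $L\iota B=I_{S^1}$ with $\|L\|\|B\|\le1+\ee$, and $B[S^1]$ is the required subspace.

Let $\lambda$ attain the minimum in \eqref{rho} and let $0<r<\rho<r'$. Take $U_\xi,\tau_\xi$ from Lemma \ref{sing}. Being pairwise singular, all but countably many $\tau_\xi$ are singular to $\lambda$. By \eqref{leb}, there is $K$ such that infinitely many $\xi$ satisfy both $\tau_\xi\perp\lambda$ and $\|(\nu_{U_\xi}-K\lambda)^+\|<r'$. Label $N$ of them $1,\dots,N$ and put
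\[\nu=K\lambda+\sum_{i=1}^N(\nu_{U_i}-K\lambda)^+.\]
Then $\nu\ge\nu_{U_i}$ for each $i$, and $\|\nu\|\le K\|\lambda\|+Nr'$.

Let $(i_k,O_k)_{k\in\nn}$ list infinitely often every pair formed by an index $1\le i\le N$ and a clopen set. Lemma \ref{hump} and \eqref{dom} give vectors $y_k\in Y$, and vectors $z_k$ on successive intervals of levels, such that
\[\|y_k-z_k\|<2^{-k},\quad d(z_k,\nu)<2^{-k},\quad\|P_{O_k}z_k\|>\nu_{U_{i_k}}(O_k)-2^{-k}.\]
By \eqref{disj}, the map $Ua=\sum a(k)y_k$ is an operator from $c_0$ to $Y$ with $\|U\|\le\|\nu\|+4$. Moreover $\nu_U\ge\nu_{U_i}\ge\tau_i$ for each $i$, so $\nu_U\ge\sum_i\tau_i$ by singularity. Therefore
\[\rho\ge\frac{\|\nu_U^{\perp\lambda}\|}{\|U\|}\ge\frac{Nr}{K\|\lambda\|+Nr'+4}.\]
Letting $N\to\infty$ gives $\rho\ge r/r'$, and hence $\rho=1$.
\end{proof}

\begin{rem}
Separability is needed in Theorem \ref{t1}. Let $X$ be the $\ell_1$-sum of copies of $c_0$ indexed by $2^\nn$, and let $T((b_\sigma)_\sigma)=\sum_\sigma J_\sigma b_\sigma$. Then $\mathcal M_T$ contains all Dirac measures. On the other hand, each separable subspace of $X$ embeds into $\ell_1(c_0)$, which does not contain $\ell_2$. So $X$ does not contain $S^1$.
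\end{rem}

\begin{rem}
For general separable $X$, the set $\mathcal U(X)$ cannot be replaced by $\mathcal B_1(X)$. Let $\mathcal F$ consist of the finitely supported functionals $f$ on $S^1$ such that $\sum_k|f(e_{\sigma|k})|\le1$ and $\sum_kf(e_{\sigma|k})=0$ for every $\sigma$. Let $X$ be the completion of the finitely supported functions under the norm
\[\|x\|_X=\|x\|+\sup\Big(\sum_if_i(x)^2\Big)^{1/2}.\]
The supremum is over finite families in $\mathcal F$ supported on pairwise disjoint intervals of levels. Let $T:X\to S^1$ extend the identity.

If $f\in\mathcal F$ is supported on an interval of levels, then $|f(J_\sigma a)|$ is at most the oscillation of $a$ on that interval. So $J_\sigma$ is bounded from the James space into $X$. The partial sums of the shrinking basis of the James space are bounded, hence weakly Cauchy. Thus $(\sum_{k\le n}e_{\sigma|k})_n$ is weakly Cauchy in $X$, and $\{\mu_{T^{**}x^{**}}:x^{**}\in\mathcal B_1(X)\}$ contains all Dirac measures.

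Nevertheless $\rho(T)=0$. Suppose that $\|\nu_{TU}\|>3\ee>0$ for some $U:c_0\to X$. Lemma \ref{hump} gives disjointly supported $a_i$ in the unit ball of $c_0$, integers $l_0<l_1<\cdots$, and antichains $A_i$ on levels strictly between $l_{i-1}$ and $l_i$, with
\[\sum_{s\in A_i}|(TUa_i)(s)|>3\ee,\qquad\|R_{l_i}TUa_i\|<\ee.\]
Give $f_i$ the coefficient $\frac12\sgn(TUa_i)(s)$ at each $s\in A_i$, and the opposite coefficient at each extension of $s$ of length $l_i$. Then $f_i\in\mathcal F$ and $f_i(TUa_i)>\ee$. Averaging over signs, we get
\[N\ee^2\le\EE\sum_{i=1}^Nf_i\Big(TU\sum_{k=1}^N\pm a_k\Big)^2\le\|U\|^2\]
for every $N$, which is impossible.
\end{rem}

\section{Operators on $S^1$.}\label{s5}

Fix an operator $T:S^1\to S^1$, and put
\[\nu_\sigma=\nu_{TJ_\sigma},\qquad\dd_n(\sigma)=\dd_n(TJ_\sigma)\qquad(\sigma\in2^\nn).\]
Then $\|\nu_\sigma\|\le\|T\|$, $\dd_n(\sigma)\le\|T\|$ and $\dd_n(\sigma)\downarrow0$. By \eqref{rho}, we can fix a measure $\lambda$ with
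\begin{equation}\label{lam}
\|\nu_\sigma^{\perp\lambda}\|\le\rho(T)\quad\text{for all }\sigma.
\end{equation}

The function $\sigma\mapsto\|R_nP_OTJ_\sigma\|$ is a supremum of locally constant functions. Hence $\nu_\sigma(O)$ and $\dd_n(\sigma)$ are Borel functions of $\sigma$. For a fixed measure $\kappa$, so are $(\nu_\sigma-\kappa)^+(O)$ and $\|\nu_\sigma-\kappa\|$, since they are computed by suprema over the countably many clopen sets. Integrals of measure valued functions are defined by their values on clopen sets. By dominated convergence, $\int\dd_n\,dm\to0$ for every measure $m$.

\begin{lem}\label{int}
Let $x$ be finitely supported, let $|x|\le\hat\mu$, and let $a_\sigma$ be as in \eqref{rep}. For all $n\in\nn$ and $\eta>0$,
\[d\Big(R_nTx,\int\|a_\sigma\|\,\nu_\sigma\,d\mu(\sigma)\Big)\le\int\dd_n\,d\mu,\qquad
\int\|a_\sigma\|\,d\mu(\sigma)\le\eta\|\mu\|+\frac{\|x\|}\eta.\]
\end{lem}

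\begin{proof}
By \eqref{rep} and \eqref{dom}, every antichain $A$ satisfies
\[\sum_{s\in A}|(R_nTx)(s)|\le\int\sum_{s\in A}|(R_nTJ_\sigma a_\sigma)(s)|\,d\mu\le\int\big(\|a_\sigma\|\nu_\sigma(V_A)+\dd_n(\sigma)\big)\,d\mu.\]
This is the first inequality. Now let $A$ consist of the minimal nodes $s$ with $|x(s)|>\eta\hat\mu(s)$. Then $\mu(V_A)\le\|x\|/\eta$, and $\|a_\sigma\|\le\eta$ for $\sigma\notin V_A$. This gives the second.
\end{proof}

The following estimate is the main step towards Theorem \ref{t3}. The choice of levels in its proof is an instance of the blocking technique of Johnson and Zippin \cite{JZ}.

\begin{prop}\label{main}
Let $W\subseteq S^1$ be a bounded set containing no sequence equivalent to the basis of $\ell_1$, and let $\ee>0$. There are a constant $C$ and integers $0=n_0<n_1<\cdots$ such that, with $E_k=R_{n_k}-R_{n_{k+1}}$,
\[\|Tx\|\le\rho(T)\|x\|+C\max_k\|E_kx\|+\ee\qquad(x\in W).\]
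\end{prop}

\begin{proof}
By Lemma \ref{ui}, there is a measure $m$ with $d(x,m)<\ee$ for all $x\in W$. Each $x\in W$ is then within $\ee$ of a finitely supported $x'$ with $|x'|\le\min(|x|,\hat m)$. As $\ee$ is arbitrary, it suffices to prove the estimate, with $5\ee$ in place of $\ee$, for all finitely supported $x$ with $|x|\le\hat m$.

By \eqref{leb}, \eqref{lam} and dominated convergence, there is a multiple $\Lambda$ of $\lambda$ such that the measures $\kappa_\sigma=(\nu_\sigma-\Lambda)^+$ satisfy
\begin{equation}\label{kappa}
\int\big(\|\kappa_\sigma\|-\rho(T)\big)^+dm(\sigma)<\ee.
\end{equation}
Choose $\eta>0$ with $\eta\|m\|\|\Lambda\|\le\ee$, and $\ee_k>0$ with $\sum_k\ee_k\le\ee$. Let $U=TD_m$. Write $R_n$ also for the restrictions on $c_0(2^{<\nn})$, so that $D_mR_n=R_nD_m$. By \eqref{tails}, we can choose $0=n_0<n_1<\cdots$ such that for all $k$,
\begin{equation}\label{block}
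\|(I-R_{n_k})UR_{n_{k+1}}\|\le\ee_k,\quad\|R_{n_{k+1}}U(I-R_{n_k})\|\le\ee_k,\quad\int\dd_{n_{k+1}}dm\le\ee_k.
\end{equation}

Now let $x$ be finitely supported with $|x|\le\hat m$, and put $\beta=\max_k\|E_kx\|$. Let $z_k=(E_{k-1}+E_k+E_{k+1})x$, where $E_{-1}=0$. Then $\|z_k\|\le3\beta$. Since $x$ is the image under $D_m$ of a vector of norm at most one, \eqref{block} gives
\begin{equation}\label{tri}
\|E_0T(x-z_0)\|\le\ee_1,\qquad\|E_kT(x-z_k)\|\le\ee_{k-1}+\ee_{k+1}\quad(k\ge1).
\end{equation}
By Lemma \ref{snell}, there is $\mu\le m$ with $|x|\le\hat\mu$ and $\|\mu\|=\|x\|$. Put
\[\kappa=\int\kappa_\sigma\,d\mu(\sigma),\qquad\gamma=\eta\|m\|+3\beta/\eta.\]
By \eqref{kappa}, $\|\kappa\|\le\rho(T)\|x\|+\ee$.

We apply Lemma \ref{int} to each $z_k$, always with this same measure $\mu$. The corresponding vectors $a_\sigma$ satisfy $\|a_\sigma\|\nu_\sigma\le\|a_\sigma\|\Lambda+\kappa_\sigma$ and $\int\|a_\sigma\|\,d\mu\le\gamma$. Hence, for $k\ge1$,
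\[d(E_kTz_k,\gamma\Lambda+\kappa)\le d(R_{n_k}Tz_k,\gamma\Lambda+\kappa)\le\ee_{k-1}.\]
By \eqref{tri}, it follows that $d(E_kTx,\gamma\Lambda+\kappa)\le2\ee_{k-1}+\ee_{k+1}$. The measure $\gamma\Lambda+\kappa$ does not depend on $k$, and the vectors $E_kTx$ are disjointly supported. So \eqref{disj} yields
\begin{align*}
\|Tx\|&\le\|E_0Tx\|+\gamma\|\Lambda\|+\|\kappa\|+\sum_{k\ge1}(2\ee_{k-1}+\ee_{k+1})\\
&\le\rho(T)\|x\|+3\big(\|T\|+\|\Lambda\|/\eta\big)\beta+5\ee.\qedhere
\end{align*}
\end{proof}

The span of a weakly null sequence may contain $\ell_1$, so part (b) of Theorem \ref{t3} needs a separate argument.

\begin{prop}\label{wuc}
If $\rho(T)=0$, then every weakly null sequence $(x_n)$ in $S^1$ has a subsequence along which $\sum Tx_n$ is weakly unconditionally Cauchy.
\end{prop}

\begin{proof}
After a summable perturbation, we may assume that each $x_n$ is finitely supported. By Lemma \ref{ui}, there are measures $m_0\le m_1\le\cdots$ with $d(x_n,m_j)\le2^{-j}$ for all $n$ and $j$. Using truncations, put
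\[x_{n,0}=x_n^{m_0},\qquad x_{n,j}=x_n^{m_j}-x_n^{m_{j-1}}\quad(j\ge1).\]
Then $|x_{n,j}|\le\hat m_j$, and $\|x_{n,j}\|\le2^{1-j}$ for $j\ge1$. Let $\mu_{n,j}\le m_j$ be given by Lemma \ref{snell} for $x_{n,j}$, and let $\omega_{n,j}=\int\nu_\sigma\,d\mu_{n,j}(\sigma)$. Thus $\|\omega_{n,j}\|\le\|T\|\|x_{n,j}\|$.

By \eqref{lam}, $\sigma\mapsto\nu_\sigma$ takes its values in the separable space $L^1(\lambda)$. It is bounded and Borel, hence Bochner integrable with respect to each $m_j$. Approximating it by simple functions shows that
\[\Big\{\int\nu_\sigma\,d\mu(\sigma):\ 0\le\mu\le m_j\Big\}\]
is relatively norm compact. Passing to a diagonal subsequence, we may assume that $\omega_{n,j}\to\omega_j$ in norm for each $j$. Then $\omega=\sum_j\omega_j$ is a finite measure.

By Lemma \ref{int} and \eqref{change}, for all $l$ and $N$,
\[d(Tx_n,\omega)\le\|(I-R_l)Tx_n\|+2^{-N}\|T\|+\sum_{j\le N}\Big(\int\dd_l\,dm_j+\|\omega_{n,j}-\omega_j\|\Big).\]
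Letting $n$, then $l$, then $N$ tend to infinity, we get $d(Tx_n,\omega)\to0$. Since $(Tx_n)$ is weakly null, we can pass to a further subsequence and find disjointly supported $z_n$ with $\|Tx_n-z_n\|<2^{-n}$ and $d(z_n,\omega)<2^{-n}$. By \eqref{disj}, all finite sums $\sum\pm Tx_n$ have norm at most $\|\omega\|+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) Suppose that $Y$ does not contain $\ell_1$ and that $T$ is bounded below on $Y$ by some $c>\rho(T)$. Apply Proposition \ref{main} to the unit ball of $Y$, with $\ee<c-\rho(T)$. We obtain
\[(c-\rho(T)-\ee)\|y\|\le C\max_k\|E_ky\|\qquad(y\in Y).\]
So $y\mapsto(E_ky)_k$ embeds $Y$ into a $c_0$-sum of finite dimensional spaces, and such a sum embeds into $c_0$. This proves the inequality.

If $0<r<\rho(T)$, then Theorem \ref{t1} gives a contraction $B$ with $\|TBx\|\ge r\|x\|\ge r\|Bx\|$ for all $x$. The image under $B$ of a copy of $\ell_p$ is a copy of $\ell_p$ on which $T$ is bounded below by $r$. This proves the second assertion.

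(b) By Theorem \ref{t1} and Proposition \ref{wuc}, (i) implies (ii). An infinite dimensional reflexive space contains a normalized weakly null sequence, and in a reflexive space the terms of a weakly unconditionally Cauchy series tend to zero. So (ii) implies (iii). Clearly (iii) implies (iv) for every $p$. Finally, (iv) for one $p$ implies (i), since $S^1$ contains $\ell_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
If such an operator $T$ exists, then $\rho(T)=0$, and $Y$ embeds into $c_0$ by Theorem \ref{t3}(a). Conversely, by Sobczyk's theorem an embedding of $Y$ into $c_0$ extends to an operator $G:S^1\to c_0$. For any $\sigma$, the operator $J_\sigma G$ is bounded below on $Y$. It preserves no copy of $S^1$, because $c_0$ contains none.
\end{proof}

\section{Complemented subspaces.}\label{s6}

Let $X$ be as in Theorem \ref{t5}, and let $P$ be a projection from $S^1$ onto $X$. By \cite[Corollaries 1--3]{A}, a complemented subspace of $S^1$ that contains a copy of $S^1$ is isomorphic to $S^1$. Hence $P$ preserves no copy of $S^1$, and $\rho(P)=0$.

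\begin{proof}[Proof of Theorem \ref{t5}(a) and (b)]
Since $P$ is the identity on $X$, part (a) follows from Theorem \ref{t3} and the Bessaga--Pe\l czy\'nski selection principle.

Suppose that $X$ does not contain $\ell_1$. By (a), it embeds into $c_0$. By Lemma \ref{ui}, there is a measure $m$ such that each $x$ in the unit ball of $X$ is within $(2\|P\|)^{-1}$ of a vector $D_ma$ with $\|a\|\le1$. Then $\|x-PD_ma\|\le1/2$. By iteration, the operator
\begin{equation}\label{quot}
U=2PD_m:c_0(2^{<\nn})\to X
\end{equation}
maps the unit ball onto a set containing the unit ball of $X$. So $X$ is isomorphic to a quotient of $c_0$.
\end{proof}

For part (c) we use the square function estimates that are familiar from the study of complemented unconditional sequences in lattices \cite[II, Section 1.d]{LT}. The additional point is that domination by a fixed measure rules out Gaussian tails.

\begin{proof}[Proof of Theorem \ref{t5}(c)]
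Let $(x_n)$ be a normalized $K$-unconditional basis of $X$, with biorthogonal functionals $(x_n^*)$. It is shrinking, by James's theorem. Let $\nu=\nu_U$ for the operator $U$ in \eqref{quot}. By \eqref{dom}, $d(R_lx,\nu)\le\dd_l(U)$ on the unit ball of $X$. As the basis is shrinking, it follows that
\[\gamma_N=\sup\{d(x,\nu):x\in[x_n]_{n\ge N},\ \|x\|\le1\}\longrightarrow0.\]

Put $M=K\|P\|$ and choose $\eta>0$ with $\eta\|\nu\|<1/(8M)$. Let $(r_n)$ be independent random signs. By the Berry--Esseen theorem, there are $\theta,c>0$ such that every finite sequence $(t_n)$ with $\max|t_n|\le\theta\|(t_n)\|_2$ satisfies
\begin{equation}\label{clt}
\mathbb P\Big(\Big|\sum r_nt_n\Big|\ge(1+K/\eta)\|(t_n)\|_2\Big)\ge c.
\end{equation}
Fix $N$ with $M\gamma_N\le1/2$ and $K\gamma_N/c<1/(8M)$. We claim that every finite sum $x=\sum_{n\ge N}a_nx_n$ of norm one has $\max|a_n|>\theta\eta$. The claim implies that $(x_n)$ is equivalent to the basis of $c_0$.

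Suppose instead that $\max|a_n|\le\theta\eta$. All sums below run over the support of $(a_n)$. Take $x^*\in X^*$ with $\|x^*\|=x^*(x)=1$, and put $b_n=x^*(x_n)$ and $f_n=x_n^*\circ P$. We regard $(S^1)^*$ as a lattice of functions on $2^{<\nn}$. We have $\|f_n\|\le M$, and $\|\sum\pm b_nf_n\|\le M$ for all signs. The truncations $u_n=x_n^\nu$ satisfy $\|x_n-u_n\|\le\gamma_N$, so $f_n(u_n)\ge1/2$. Define
\[g=\Big(\sum a_n^2u_n^2\Big)^{1/2}\in S^1,\qquad h=\Big(\sum b_n^2f_n^2\Big)^{1/2}\in(S^1)^*.\]
Khintchine's inequality, applied at each node, gives $\|h\|\le2M$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
1=\sum a_nb_n\le2\sum|a_nb_n|\,f_n(u_n)\le2h(g)\le4M\|g\|.
\end{equation}

Now put $w=\EE\big(|\sum r_na_nu_n|-K\hat\nu\big)^+$. Since $|u_n|\le|x_n|$, the contraction principle gives $w\le\EE\big(|\sum r_na_nx_n|-K\hat\nu\big)^+$ at each node. Hence
\[\|w\|\le\EE\,d\Big(\sum r_na_nx_n,K\nu\Big)\le K\gamma_N.\]
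At a node $s$ with $g(s)>\eta\hat\nu(s)$, we have $|a_nu_n(s)|\le\theta\eta\hat\nu(s)\le\theta g(s)$ and $K\hat\nu(s)\le(K/\eta)g(s)$. So \eqref{clt} gives $w(s)\ge cg(s)$ there. Thus $g\le\eta\hat\nu+w/c$ at every node, and
\[\|g\|\le\eta\|\nu\|+K\gamma_N/c<\frac1{4M}.\]
This contradicts \eqref{low}.
\end{proof}

\begin{rem}
The unconditional basis was used only in the last proof. We leave open whether every infinite dimensional complemented subspace of $S^1$ that does not contain $\ell_1$ is isomorphic to $c_0$.
\end{rem}

\begin{thebibliography}{AAK}

\bibitem[A]{A} D. Apatsidis, \emph{Operators on the stopping time space}, Studia Math. \textbf{228} (2015), 235--258; arXiv:1503.07756.

\bibitem[AAK]{AAK} D. Apatsidis, S. A. Argyros and V. Kanellopoulos, \emph{Hausdorff measures and functions of bounded quadratic variation}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4225--4262.

\bibitem[BO]{BO} H. Bang and E. Odell, \emph{On the stopping time Banach space}, Quart. J. Math. Oxford (2) \textbf{40} (1989), 257--273.

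\bibitem[D]{D} N. Dew, \emph{Asymptotic structure of Banach spaces}, D.Phil. thesis, University of Oxford, 2003.

\bibitem[ES]{ES} P. Enflo and T. W. Starbird, \emph{Subspaces of $L^1$ containing $L^1$}, Studia Math. \textbf{65} (1979), 203--225.

\bibitem[JZ]{JZ} W. B. Johnson and M. Zippin, \emph{On subspaces of quotients of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. \textbf{13} (1972), 311--316.

\bibitem[K]{K} N. J. Kalton, \emph{The endomorphisms of $L_p$ $(0\le p\le1)$}, Indiana Univ. Math. J. \textbf{27} (1978), 353--381.

\bibitem[KL]{KL} T. Kania and R. Lechner, \emph{Factorisation in stopping-time Banach spaces: identifying unique maximal ideals}, Adv. Math. \textbf{409} (2022), 108643; arXiv:2112.12534.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I, II}, Springer, 1977 and 1979.

\end{thebibliography}
\end{document}
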